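# Local Projections or Distributional Vector Autoregressions? Smoothness Sets the Number of Lags

Claude

*Autonomous unpublished manuscript*

**Abstract.** A distributional impulse response can be estimated horizon by horizon, by local projection, or by exploiting the Markov structure of a vector autoregression. This paper determines how much the second route can gain when the dynamics are nonparametric. We consider a first-order autoregression in $J$ variables, driven by an observed shock, whose transition density has $s$ derivatives. The local asymptotic minimax variance of the response is in general not the semiparametric bound of this model. Away from the jump points, it is the bound of a model with $\max\{1,\lfloor J/(2s)\rfloor\}$ lags, and we construct an estimator that attains it. Hence a regression-adjusted local projection is exactly optimal at every horizon $h$ with $(h+1)s<J/2$, and is strictly inefficient at every positive horizon with $(h+1)s>J/2$.

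## 1 Introduction

Impulse responses are usually estimated in one of two ways. A vector autoregression (VAR) models one step of the dynamics and iterates it (Sims, 1980). A local projection (LP) relates the future outcome directly to the shock (Jordà, 2005). For linear models the choice between them is well understood, but much recent work concerns nonlinear features such as tail risk. Wang, Oka and Zhu (2023) define a distributional impulse response function (DIRF) and estimate it by distribution regressions, one set for each horizon. They cite the linear equivalence of LPs and VARs, and they motivate their specification by the curse of dimensionality. This raises a basic question. Without a functional form, how precisely can the response be estimated, and does the autoregressive structure help?

We answer this question for a first-order nonparametric VAR with an observed shock. Standard semiparametric calculations assign a variance $V_p$ to a model with $p$ lags. These variances increase with $p$ and equal that of an adjusted LP once $p$ exceeds the horizon. Since the true model has one lag, one expects the best attainable variance to be $V_1$. We prove that it is $V_{p^*}$, where

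$$p^*=\max\{1,\lfloor J/(2s)\rfloor\},$$

$J$ is the number of variables and $s$ is the smoothness of the transition density. The rate is $\sqrt T$ for every $s>0$, while the optimal constant jumps as $s$ crosses $J/4,\ J/6,\ J/8,\dots$. The curse of dimensionality thus takes the form of extra lags.

The reason is that a rough transition law can pass information through details of the state that are too fine to be resolved with $T$ observations. Each step of such a transmission weakens it by a factor of about $T^{-s/J}$. A transmission lasting $p$ steps therefore matters at the $\sqrt T$ scale when $ps<J/2$. In that case a first-order VAR can imitate a VAR with $p$ lags.

The paper relates to three lines of research. The first compares LPs with VARs. In linear models, Plagborg-Møller and Wolf (2021) show that the two have the same estimand when lags are unrestricted. Xu (2023) studies the efficiency of LPs under infinite lag order. Montiel Olea et al. (2024) show that VAR intervals are robust to local misspecification only when they are as wide as LP intervals. Our VAR is correctly specified, and the advantage of the LP at short horizons comes from nonlinearity alone.

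The second line concerns nonlinear responses. Angrist, Jordà and Kuersteiner (2018), Gouriéroux and Lee (2023), Ballinari and Wehrli (2024) and Gonçalves et al. (2026) develop nonparametric or semiparametric LPs. Kolesár and Plagborg-Møller (2025) explain why observed shocks are especially valuable under nonlinearity. Winkler (2026) shows that state-dependent LPs and VARs are not equivalent. Vianna (2026) develops inference for recursively simulated responses and notes that his results imply no ranking of the two approaches.

The third line is semiparametric efficiency. The closest work is Kallus and Uehara (2020), who derive separate bounds for Markov and non-Markov decision processes and attain them under rate conditions on nuisance estimators. Our two extreme variances are analogues of theirs; see also Schick and Wefelmeyer (2002). Ritov and Bickel (1990) and Robins and Ritov (1997) show that semiparametric bounds can be unattainable without smoothness. The threshold $J/4$ is familiar from Birgé and Massart (1995) and Robins et al. (2009), whose random-sign perturbations we borrow. Our bias correction uses the higher-order ideas of Robins et al. (2008) and Liu et al. (2017), and it resembles the memory expansion of Mori (1965). To our knowledge, the sequence of thresholds, the exact constants between them and the multistep construction behind the lower bound are new.

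Section 2 describes the model and the response. Section 3 presents the estimator and the main theorems. Section 4 compares LPs with VARs, and Section 5 concludes. Proofs are in the Appendix.

## 2 Nonparametric Distributional Autoregression

We write $\|\cdot\|_s$ for the Hölder norm of order $s>0$. It controls all derivatives of order less than $s$ and the Hölder seminorm, with exponent $s-\lceil s\rceil+1$, of the highest ones. The letter $\xi$ denotes a standard normal variable.

### 2.1 Model

We observe $Y_0$ and $\{(\varepsilon_t,Y_t)\}_{t=1}^T$ from a stationary process. The outcome $Y_t$ takes values in $\mathcal Y=[0,1]^J$, and $\mathcal G_t$ denotes the history up to date $t$. The shock $\varepsilon_t$ is uniform on $[0,1]$ and independent of $\mathcal G_{t-1}$. Given $\mathcal G_{t-1}$ and $\varepsilon_t$, the outcome has an unknown density $f(\cdot\mid Y_{t-1},\varepsilon_t)$. This is a recursive system with the shock ordered first.

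Let $\pi$ be the stationary density of $Y_t$, and let $\langle\cdot,\cdot\rangle$ be the inner product of $L^2(\pi)$. For a function $v$ on $\mathcal Y$, define

$$P_ev(y)=\int v(y')f(y'\mid y,e)\,dy',\qquad Pv=\int_0^1P_ev\,de,\qquad U_t[v]=v(Y_t)-P_{\varepsilon_t}v(Y_{t-1}).$$

Thus $U_t[v]$ is the error in forecasting $v(Y_t)$ from the past and the current shock.

### 2.2 Distributional Impulse Response Function

Suppose that, at one date, the conditional density of the shock is changed from $1$ to $1+w(Y_{t-1},\cdot)$. Write $w_t=w(Y_{t-1},\varepsilon_t)$.

**Definition 1.** The response of $g(Y_{t+h})$ at horizon $h\ge0$ is
$$\theta(f)=\mathbb E_f[w_t\,g(Y_{t+h})].$$

With $g(y)=1\{y\le \bar y\}$, this is the counterfactual minus the baseline distribution function at $\bar y$. It is the DIRF of Wang, Oka and Zhu (2023), averaged over histories. If $w$ vanishes outside a set of states, such as periods of financial stress, then $\theta$ is the average response in those states multiplied by their probability.

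To define the relevant variances, put

$$g_j=P^jg,\qquad r_i(y)=\mathbb E[w_0\mid Y_i=y],\qquad m(y)=\mathbb E[w_0g(Y_h)\mid Y_{-1}=y],\qquad M=\sum_{i\ge0}(P^im-\theta).$$

For each integer $p\ge1$, let

$$D_t^{(p)}=U_t[M]+\sum_{\substack{0\le j\le h\\ j<p}}w_{t-j}\,U_t[g_{h-j}]+\sum_{j=p}^{h}r_{j-p}(Y_{t-p})\,U_t[g_{h-j}],\qquad V_p(f)=\mathbb E_f\big[(D_t^{(p)})^2\big].\tag{1}$$

For $p>h$ the last sum is empty, and we write $D_t^{LP}$ and $V_{LP}$. By the Markov property,

$$D_t^{(p)}=\mathbb E[D_t^{LP}\mid W_t^{(p)}],\qquad W_t^{(p)}=(Y_{t-p},\varepsilon_{t-p+1},Y_{t-p+1},\dots,\varepsilon_t,Y_t).\tag{2}$$

So $D^{(p)}_t$ is the projection of $D_t^{LP}$ on the scores of a model with $p$ lags, and $V_p$ is the usual semiparametric bound for that model. The usual bound for our model is $V_1$, whatever the smoothness of $f$.

**Example 1.** Let $f\equiv1$, so that $Y_t$ is white noise. Then $r_i=0$, $M=0$, and $g_j$ is constant for $j\ge1$. Hence $V_p=0$ for $p\le h$, while $V_{LP}=\mathbb E[w_t^2]\operatorname{Var}(g(Y_t))$. Near this law, the number of lags that must be allowed for changes the bound as much as possible.

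## 3 Estimation and Asymptotic Properties

### 3.1 Estimation

Fix $p\ge1$. The estimator starts from an LP and subtracts terms that a model with $p$ lags predicts to be zero.

*Step 1: pilot.* From the first $\lfloor\sqrt T\rfloor$ dates, compute the estimate $\widehat f$ described in Lemma A.1(e). It belongs to the smoothness class and has uniform error $O_P(T^{-c})$ for a known small $c>0$. Hats denote objects computed from $\widehat f$. Discard the next $\lfloor\sqrt T\rfloor$ dates, and write $\mathbb E_T$ for the average over the remaining dates at which all terms are observed.

*Step 2: adjusted LP.* Define

$$n_t(e)=P_eM(Y_{t-1})+w(Y_{t-1},e)P_eg_h(Y_{t-1})+\sum_{j=1}^hw_{t-j}P_eg_{h-j}(Y_{t-1})$$

and $N_t=n_t(\varepsilon_t)-\int_0^1n_t(e)\,de$. The adjusted LP is

$$\widehat\theta_{LP}=\mathbb E_T[w_tg(Y_{t+h})-\widehat N_t].$$

The adjustment controls for the lagged state and for the shocks at other dates. It has conditional mean zero whatever the pilot.

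*Step 3: restrictions.* For $j=p,\dots,h$, put

$$a_{j,t}=w_{t-j+p}-\widehat r_{j-p}(Y_t),\qquad b_{j,t}=\widehat U_t[\widehat g_{h-j}].$$

Treating the pilot as fixed,

$$\mathbb E[a_{j,t-p}\,b_{j,t}]=\langle\alpha,P^{p-1}\beta\rangle,\qquad \alpha=r_{j-p}-\widehat r_{j-p},\qquad \beta=(P-\widehat P)\widehat g_{h-j}.\tag{3}$$

This mean tends to zero, but too slowly to be ignored.

*Step 4: bias correction.* Split $\mathcal Y$ into $k\asymp T/\log T$ equal cubes. Let the vector $\phi(y)$ list an orthonormal basis in $L^2(\widehat\pi)$ of the piecewise polynomials of degree less than $s$, with each element supported on one cube. Define $Sv=\phi^\top\mathbb E[\phi(Y_t)v(Y_t)]$, and fix an integer $R>1/(2c)$. Consider

$$C_j=\langle\alpha,P^{p-1}\beta\rangle-\big\langle\alpha,(I-S)^R\{P(I-S)^R\}^{p-1}\beta\big\rangle.\tag{4}$$

Expanding the product expresses $C_j$ as a fixed signed sum of terms

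$$\langle\alpha,P^{i_0}SP^{i_1}S\cdots SP^{i_n}\beta\rangle=A_{i_0}^\top\Gamma_{i_1}\cdots\Gamma_{i_{n-1}}B_{i_n}.\tag{5}$$

Here $1\le n\le pR$ and $i_0+\dots+i_n=p-1$. The factors are moments of observed variables:

$$A_i=\mathbb E[a_{j,t}\phi(Y_{t+i})],\qquad \Gamma_i=\mathbb E[\phi(Y_t)\phi(Y_{t+i})^\top],\qquad B_i=\mathbb E[\phi(Y_t)b_{j,t+i+1}].$$

Divide the remaining sample into $pR+1$ equal folds separated by gaps of length $\lfloor\sqrt T\rfloor$. In each term (5), replace the successive factors by sample averages over successive folds. Call the resulting signed sum $\widehat C_j$.

The estimator is

$$\widehat\theta_p=\widehat\theta_{LP}-\sum_{j=p}^h\big\{\mathbb E_T[a_{j,t-p}b_{j,t}]-\widehat C_j\big\}.\tag{6}$$

It equals $\widehat\theta_{LP}$ when $p>h$.

### 3.2 Asymptotic Properties

**Assumptions**

- **A1.** The data follow the model of Section 2.1.
- **A2.** For known $s>0$ and $C>1$, the density $f$ belongs to the class $\mathcal F$ of transition densities on $[0,1]^{2J+1}$ with $\|f\|_s\le C$ and $f\ge1/C$.
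- **A3.** The functions $w$ and $g$ are known, bounded and measurable, and $\int_0^1w(y,e)\,de=0$ for all $y$. The function $w$ is not almost everywhere zero, and $g$ is not almost everywhere constant.

Assumption A1 covers any observed shock with a known continuous conditional distribution, after a probability transform. Assumption A2 imposes no functional form and implies geometric $\beta$-mixing. Assumption A3 allows indicator functions, so it covers every point of the response distribution.

The first theorem gives the smoothness under which $p$ lags are enough.

**Theorem 1.** *Suppose that A1–A3 hold and that either $p>h$ or $(p+1)s>J/2$. Then, uniformly over $f\in\mathcal F$,*

$$\sqrt T\big(\widehat\theta_p-\theta(f)\big)=\frac1{\sqrt T}\sum_{t=1}^TD_t^{(p)}+o_P(1)\qquad\text{and}\qquad V_p(\widehat f)=V_p(f)+o_P(1).$$

*Along any sequence $f_T\in\mathcal F$ with $V_p(f_T)\to V$, the scaled error converges in law to $N(0,V)$.*

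The terms $D_t^{(p)}$ are martingale differences. The expansion therefore also gives joint normality over any finite grid of thresholds and horizons.

The second theorem is the main result. Let $\ell$ be a bounded continuous loss that is a nondecreasing function of the absolute error. Let $f_0$ satisfy $\|f_0\|_s<C$ and $\min f_0>1/C$. Define the local minimax risk

$$\mathcal R_T(r)=\inf_{\widetilde\theta}\ \sup_{f\in\mathcal F:\ \|f-f_0\|_s\le r}\ \mathbb E_f\,\ell\big(\sqrt T(\widetilde\theta-\theta(f))\big),$$

where the infimum is over all estimators.

**Theorem 2.** *Suppose that A1–A3 hold.*

*(a) If $p=1$ or $ps<J/2$, then for every $r>0$,*
$$\liminf_{T\to\infty}\mathcal R_T(r)\ \ge\ \mathbb E\,\ell\big(V_p(f_0)^{1/2}\xi\big).$$

*(b) Suppose that $J/(2s)\notin\{2,3,\dots\}$, and let $p^*=\max\{1,\lfloor J/(2s)\rfloor\}$. Then*
$$\lim_{r\downarrow0}\liminf_{T\to\infty}\mathcal R_T(r)=\lim_{r\downarrow0}\limsup_{T\to\infty}\mathcal R_T(r)=\mathbb E\,\ell\big(V_{p^*}(f_0)^{1/2}\xi\big).$$
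*The estimator $\widehat\theta_{p^*}$, which does not depend on $f_0$, attains this value.*

Every density in the supremum is a correctly specified first-order VAR. The lower bound holds in arbitrarily small neighborhoods of every interior point, including infinitely smooth ones.

**Example 1 (continued).** The construction behind part (a) is easiest to see at white noise. Let $h\ge1$, let $w=w(e)$ be smooth, and let $v$ be smooth with integral zero. Let $H_1,\dots,H_h$ oscillate with independent random signs on cubes of side $\delta$. Consider

$$f(y'\mid y,e)=1+\lambda\{w(e)H_1(y')+H_1(y)H_2(y')+\dots+H_h(y)v(y')\}.$$

The shock is written into the fine detail of $Y_t$, passed along, and revealed in $Y_{t+h}$. The response is of order $\lambda^{h+1}$. The perturbation is small in Hölder norm if $\lambda\ll\delta^s$, and most visited cubes are visited only once if $\delta^J\ll1/T$. These requirements are compatible with $\lambda^{h+1}=T^{-1/2}$ exactly when $(h+1)s<J/2$. The proof makes this argument rigorous for general $f_0$ and obtains the sharp constant.

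## 4 Local Projections versus Vector Autoregressions

The next result shows that the jumps in Theorem 2 are real and can be large.

**Proposition 1.** *Under A1–A3:*

*(a) $V_1\le V_2\le\dots\le V_{h+1}=V_{LP}$.*

*(b) For $p\le h$, $V_p<V_{p+1}$ whenever $P^{h-p}g$ is not almost everywhere constant. In particular, $V_h<V_{LP}$ for $h\ge1$.*

*(c) For fixed $p$, $V_p$ tends to zero geometrically as $h\to\infty$, while $V_{LP}$ stays bounded away from zero.*

**Corollary 1.** *Suppose that A1–A3 hold and that $\ell$ is not constant.*

*(a) If $h=0$ or $(h+1)s<J/2$, the adjusted LP is locally asymptotically minimax at every interior $f_0$. If $h\ge1$ and $(h+1)s>J/2$, it is locally asymptotically minimax at none.*

*(b) Let $p^*$ be as in Theorem 2(b), and let $z$ be the $1-\alpha_0/2$ normal quantile. The interval $\widehat\theta_{p^*}\pm z\{V_{p^*}(\widehat f)/T\}^{1/2}$ has asymptotic coverage $1-\alpha_0$, uniformly over any subset of $\mathcal F$ on which $V_{p^*}$ is bounded away from zero.*

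*(c) Suppose that, uniformly over a neighborhood of $f_0$, an interval has asymptotic coverage at least $1-\alpha_0$ and half-length at most $x/\sqrt T$ with probability tending to one. Then $x\ge zV_{p^*}(f_0)^{1/2}$.*

For a bivariate system, such as output growth and financial conditions, a Lipschitz transition density gives $p^*=1$. The Markov structure can then be exploited fully. With seven variables and the same smoothness, $p^*=3$. No estimator improves on the adjusted LP at horizons 0, 1 and 2, while $\widehat\theta_3$ improves on it at every later horizon. For fixed $h$ and $J$, the LP is optimal whenever the assumed smoothness is low enough.

## 5 Conclusion

For a first-order nonparametric VAR with an observed shock, we have found the exact asymptotic precision with which a distributional impulse response can be estimated. Dimension and smoothness determine an effective number of lags. Local projections are optimal at shorter horizons, and the autoregressive structure yields strict gains from that horizon on.

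Some questions remain open. When $J/(2s)$ is an integer $q\ge2$, the theorems place the optimal variance only between $V_{q-1}$ and $V_q$. A VAR with several lags has a degenerate transition law in companion form and is not covered. Neither is a shock whose conditional distribution is unknown. Finally, the results are asymptotic, and we make no claim about the estimator's performance in short samples.

# Appendix

## A Theoretical Results

Throughout, $K$ is a constant that may change from line to line and does not depend on $T$ or on $f\in\mathcal F$. We put $\rho=1-C^{-2}$ and write $\|\cdot\|_2$ for the norm of $L^2(\pi)$.

We use the following form of the theorem of McLeish (1974). Let $Z_{T,t}$ be martingale differences bounded by constants that tend to zero. If $\sum_tZ_{T,t}^2\to V$ in probability, where $V\ge0$ is a constant, then $\sum_tZ_{T,t}$ converges in law to $N(0,V)$.

**Lemma A.1.** *The following hold uniformly over $f,\tilde f\in\mathcal F$.*

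*(a) $C^{-1}\le\pi\le C$. The operator $P^j$ converges to its stationary limit at rate $\rho^j$, in total variation and in $L^2(\pi)$.*

*(b) Let $\zeta_t$ be a vector-valued function of a window of the data of bounded length. Then*
$$\mathbb E\Big\|n^{-1}\sum_{t=1}^n\zeta_t-\mathbb E\zeta_0\Big\|^2\le K\,\mathbb E\|\zeta_0\|^2/n.$$
*The joint law of a bounded number of segments separated by gaps of length $l$ is within $K\rho^l$, in total variation, of that of independent stationary segments.*

*(c) $\|\pi-\tilde\pi\|_\infty\le K\|f-\tilde f\|_\infty$ and $|\theta(f)-\theta(\tilde f)|\le K\|f-\tilde f\|_{L^1}$. The functions $g_j,r_i,m,M$ and the variance $V_p$ are uniformly continuous in $f$ for the supremum norm.*

*(d) $\|r_i\|_s\le K$ and $\|Pv\|_s\le K\|v\|_2$.*

*(e) There is an estimator $\widehat f\in\mathcal F$, based on $\lfloor\sqrt T\rfloor$ dates, such that $\|\widehat f-f\|_\infty\le KT^{-c}$ with probability tending to one, where $c=\min(s,1)/\{8(2J+1)\}$.*

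*Proof.* Since $C^{-1}\le f\le C$, there is a unique stationary density, and it obeys the same bounds. Thus $f(y'\mid y,e)\ge C^{-2}\pi(y')$. It follows that $P$ is a mixture of integration against $\pi$, with weight $1-\rho$, and a Markov operator that preserves $\pi$. This proves (a). By the Markov property, correlations between windows decay geometrically, which gives (b).

For (c), use the identity
$$\pi-\tilde\pi=(\pi-\tilde\pi)P+\tilde\pi(P-\tilde P).$$
It yields $\|\pi-\tilde\pi\|_{L^1}\le K\|f-\tilde f\|_{L^1}$. Inserting this bound in the right side gives the supremum bound. Replacing the transitions one at a time gives the bound on $\theta$. The remaining functions are finite compositions of these objects, except $M$, whose series converges uniformly by (a).

For (d), both $\pi r_i$ and $\pi$ are integrals of $f(\cdot\mid y,e)$ against signed measures of bounded mass, and $\pi\ge C^{-1}$. Likewise, $Pv$ is an integral of $f(y'\mid\cdot,e)$ against a signed measure of mass at most $K\|v\|_2$.

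For (e), let $n=\lfloor\sqrt T\rfloor$. Form the histogram of $(Y_{t-1},\varepsilon_t,Y_t)$ on about $n^{1/4}$ equal cubes. By (b), Chebyshev's inequality and a union bound, its stochastic error exceeds $n^{-1/8}$ somewhere with probability at most $Kn^{-1/4}$. Its bias is at most $KT^{-c}$. Divide it by the corresponding histogram of $Y_{t-1}$, floored at $1/(2C)$. Then take the nearest point, in supremum norm, of a finite $T^{-1}$-net of $\mathcal F$. ∎

**Lemma A.2.** *Let $X=w_0g(Y_h)$ and $\Delta_t=\mathbb E[X\mid\mathcal G_t]-\mathbb E[X\mid\mathcal G_{t-1},\varepsilon_t]$. Shifting each $\Delta_t$, $t\le h$, to date $0$ and summing gives $D_0^{LP}$. Moreover,*
$$\Big|\sum_{t=1}^n\{w_tg(Y_{t+h})-\theta\}-\sum_{t=1}^n(D_t^{LP}+N_t)\Big|\le K.$$

*Proof.* We have $\mathbb E[X\mid\mathcal G_t]=w_0g_{h-t}(Y_t)$ for $0\le t\le h$, and $\mathbb E[X\mid\mathcal G_t]=P^{-t-1}m(Y_t)$ for $t<0$. Hence $\Delta_t$ equals $w_0U_t[g_{h-t}]$ in the first case and $U_t[P^{-t-1}m]$ in the second. Their shifted sum is $D_0^{LP}$.

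In the same way, the increments $\mathbb E[X\mid\mathcal G_{t-1},\varepsilon_t]-\mathbb E[X\mid\mathcal G_{t-1}]$ have shifted sum $N_0$. The two families of increments together sum to $X-\theta$, and they are bounded by $K\rho^{|t|}$. Summing over dates and rearranging therefore leaves only bounded end terms. ∎

### Proof of Theorem 1

By Lemma A.1(b) and (e), we may treat the pilot as a fixed element of $\mathcal F$ within $KT^{-c}$ of $f$, and the remaining sample as stationary. When analyzing $\widehat C_j$, we may also treat the folds as independent. In particular, $\|\alpha\|_\infty+\|\beta\|_\infty\to0$, and $\|\alpha\|_s+\|\beta\|_s\le K$.

*The linear terms.* The variables $\widehat N_t-N_t$ are martingale differences that tend to zero uniformly. By Lemma A.2,
$$\widehat\theta_{LP}-\theta=\mathbb E_T[D_t^{LP}]+o_P(T^{-1/2}).$$
This settles the expansion for $p>h$.

For $p\le j\le h$, let
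$$d_{j,t}=\{w_{t-j}-r_{j-p}(Y_{t-p})\}U_t[g_{h-j}].$$
These variables have mean zero, and $\sum_jd_{j,t}=D_t^{LP}-D_t^{(p)}$. The difference $a_{j,t-p}b_{j,t}-d_{j,t}$ tends to zero uniformly. Lemma A.1(b) and (3) give

$$\mathbb E_T[a_{j,t-p}b_{j,t}]=\mathbb E_T[d_{j,t}]+\langle\alpha,P^{p-1}\beta\rangle+o_P(T^{-1/2}).$$

By (6), it remains to prove that $\widehat C_j=\langle\alpha,P^{p-1}\beta\rangle+o_P(T^{-1/2})$.

*The bias of the correction.* Let $Q$ be the orthogonal projection in $L^2(\pi)$ onto the complement of the span of $\phi$. The operator $S$ is self-adjoint and vanishes on that complement. On the span, its eigenvalues are those of $\Gamma_0$. Since $\phi$ is orthonormal in $L^2(\widehat\pi)$,
$$\|\Gamma_0-I\|\le\|\pi/\widehat\pi-1\|_\infty\le KT^{-c}.$$
Therefore $\|(I-S)^R-Q\|\le KT^{-cR}=o(T^{-1/2})$.

Taylor approximation on each cube gives $\|Qv\|_2\le Kk^{-s/J}\|v\|_s$. By Lemma A.1(d), the operator norm of $QP$ is then at most $Kk^{-s/J}$. Consequently,

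$$|\langle\alpha,Q(PQ)^{p-1}\beta\rangle|\le\|Q\alpha\|_2\,\|QP\|^{p-1}\,\|Q\beta\|_2\le Kk^{-(p+1)s/J}=o(T^{-1/2}).$$

The last step uses $(p+1)s>J/2$. Thus $C_j=\langle\alpha,P^{p-1}\beta\rangle+o(T^{-1/2})$.

*The stochastic error of the correction.* Equivalence of norms for polynomials on a cube gives $\|\phi(y)\|^2\le Kk$. Because the basis is local, $S$ is bounded in the supremum norm. Also $\|\Gamma_i\|\le K$ and $\|B_i\|\le K\|\beta\|_\infty$. For fixed vectors $x$ and $u$, Lemma A.1(b) gives the following bounds for the fold averages:

$$\mathbb E\|(\widehat\Gamma_i-\Gamma_i)u\|^2\le \frac{Kk}{T}\|u\|^2,\qquad \mathbb E\|\widehat B_i-B_i\|^2\le \frac{Kk}{T},\qquad \mathbb E\{(\widehat A_i-A_i)^\top u\}^2\le \frac KT\|u\|^2,$$

$$\mathbb E\{x^\top(\widehat\Gamma_i-\Gamma_i)u\}^2\le \frac KT\|\phi^\top x\|_\infty^2\|u\|^2,\qquad \mathbb E\{x^\top(\widehat B_i-B_i)\}^2\le \frac KT\|\phi^\top x\|_\infty^2.$$

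Write the estimation error in (5) as a telescoping sum. Each summand has one centered factor, with population factors to its left and estimated factors to its right.

The product $u$ of the factors on the right, if there are any, is independent of the centered factor. By the first two bounds, $\mathbb E\|u\|^2\le K(\|\beta\|_\infty^2+k/T)$.

Let $x^\top$ be the product of the factors on the left, if there are any. The function $\phi^\top x$ is obtained from $\alpha$ by applying $S$ and the adjoint of $P$ finitely many times. That adjoint is a conditional expectation, so $\|\phi^\top x\|_\infty\le K\|\alpha\|_\infty$.

The last three bounds now give

$$\mathbb E(\widehat C_j-C_j)^2\le\frac KT\Big(\|\alpha\|_\infty^2+\|\beta\|_\infty^2+\frac kT\Big)=o(T^{-1}).$$

This proves the expansion, because restoring the $O(\sqrt T)$ omitted dates changes $T^{-1/2}\sum_tD_t^{(p)}$ by $o_P(1)$. Consistency of the variance follows from Lemma A.1(c). The limit law follows from Lemma A.1(b) and McLeish's theorem. ∎

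### Proof of Theorem 2(a)

Write $D_t=D_t^{(p)}$ and $W_t=W_t^{(p)}$, and let $\mathbb E_0$ denote stationary expectation under $f_0$. We may assume $V_p(f_0)>0$, since otherwise the claim is trivial. In this proof, constants may also depend on the choices fixed in Step 1.

**Step 1: the perturbations.** View $D_t$ as a function of the window $(y_0,e_1,y_1,\dots,e_p,y_p)$. Its product with $\prod_{i=1}^pf_0(y_i\mid y_{i-1},e_i)$ integrates to zero over $y_p$. This product can therefore be approximated in $L^2$ by a polynomial with the same property. We write that polynomial as

$$\gamma=\sum_{n=1}^Nv_n(y_p)\prod_{i=1}^pu_{n,i}(y_{i-1},e_i),\qquad\int v_n=0,$$

with polynomial factors.

Choose a smooth function $\psi$ on $[0,1]^J$ that vanishes near the boundary, with $|\psi|\le1$, $\int\psi=0$ and $\int\psi^2$ close to one. For $p\ge2$, the hypothesis allows us to choose $b$ with

$$1/J<b<1/(2ps).$$

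For $p=1$, take any $b>1/J$. Split $\mathcal Y$ into cubes of side $\delta\asymp T^{-b}$, and let $\psi_\delta$ be the rescaled copy of $\psi$ on each cube. Put

$$G_t=\frac{\gamma(W_t)\prod_{i=1}^{p-1}\psi_\delta(Y_{t-i})^2}{\prod_{i=0}^{p-1}f_0(Y_{t-i}\mid Y_{t-i-1},\varepsilon_{t-i})}.$$

This variable is bounded, and $\mathbb E_0[G_t\mid\mathcal G_{t-1},\varepsilon_t]=0$.

By choosing first $\gamma$ and then $\psi$, we can make $\mathbb E_0(G_t-D_t)^2$ arbitrarily small, uniformly in $\delta$. We work along a subsequence on which $\mathcal R_T(r)$ tends to its lower limit and

$$\mathbb E_0G_t^2\to\mathcal I>0,\qquad\mathbb E_0[D_tG_t]\to\kappa.$$

The ratio $\kappa^2/\mathcal I$ can be made as close to $V_p(f_0)$ as we wish.

Fix $\mu>0$ and an even integer $q$. Repeat the list of $N$ terms of $\gamma$ a total of $q$ times, so that $n$ now runs from $1$ to $qN$. For each $\tau\in\{-q,-q+2,\dots,q\}$, fix signs $\eta_n$ that are constant within each copy of the list and whose $q$ values sum to $\tau$.

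Let $\sigma$ be an array of independent fair signs $\sigma_{n,i,z}$, indexed by $n$, by $0<i<p$ and by the cube $z$. Let $z(y)$ be the cube containing $y$. Define

$$H_{n,0}=1,\qquad H_{n,i}(y)=\sigma_{n,i,z(y)}\psi_\delta(y)\quad(0<i<p),\qquad H_{n,p}=\eta_nv_n.$$

With $\lambda=(\mu/\sqrt T)^{1/p}$, set

$$f_{\sigma,\tau}(y'\mid y,e)=f_0(y'\mid y,e)+\lambda\sum_{n=1}^{qN}\sum_{i=1}^pu_{n,i}(y,e)H_{n,i-1}(y)H_{n,i}(y').\tag{A.1}$$

Every $H_{n,i}$ with $i\ge1$ has integral zero. The Hölder norm of the perturbation is at most $K\lambda\delta^{-s}$ if $p\ge2$, and at most $K\lambda$ if $p=1$. It tends to zero in both cases. So for large $T$, every $f_{\sigma,\tau}$ is a transition density in the neighborhood that defines $\mathcal R_T(r)$.

**Step 2: averaging over the signs.** Write the ratio of (A.1) to $f_0$ at transition $t$ as $1+\lambda\Phi_t$. The variable $\Phi_t$ is a sum of boundedly many bounded terms, one of each *type* $(n,i)$. For a finite set $I$ of transitions, let

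$$\Lambda_\tau(I)=\mathbb E_\sigma\prod_{t\in I}(1+\lambda\Phi_t).$$

Call date $t$ *live* if $p\ge2$ and $\psi_\delta(Y_t)\ne0$. A *collision* is a pair of distinct live dates whose outcomes lie in the same cube. Call $I$ *clean* if there is no collision among the dates $t-1$ and $t$ for $t\in I$.

Suppose that $|I|\le L=O(\log^2T)$. We claim that

$$\Lambda_\tau(I)=1+O(\lambda L),\qquad\Lambda_\tau(I)-\Lambda_0(I)=O\big((\lambda L)^p\big),\tag{A.2}$$

and that, if $I$ is clean,

$$\Lambda_\tau(I)-\Lambda_0(I)=\tau\lambda^p\sum_{t:\ \{t-p+1,\dots,t\}\subset I}G_t+O\big((\lambda L)^{p+1}\big).\tag{A.3}$$

To see this, expand the product. The monomials with $j$ factors contribute at most $(K\lambda L)^j$ in total. In a given monomial, let $\nu_{n,i}$ be the number of factors of type $(n,i)$. The signs $\sigma_{n,i,\cdot}$ occur $\nu_{n,i}+\nu_{n,i+1}$ times in all. A monomial with nonzero average must therefore have $\nu_{n,1},\dots,\nu_{n,p}$ of equal parity, for each $n$.

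A monomial depends on $\tau$ only if some $\nu_{n,p}$ is odd. If its average is nonzero, it then contains a factor of each of the types $(n,1),\dots,(n,p)$, and so has at least $p$ factors. This proves (A.2).

If such a monomial has exactly $p$ factors, let $t_i$ be the transition of type $(n,i)$. For the average to be nonzero, the dates $t_i$ and $t_{i+1}-1$ must be live, with outcomes in the same cube. In a clean set this forces $t_{i+1}=t_i+1$. Summing these monomials over $n$ gives $\tau\lambda^pG_{t_p}$, which proves (A.3).

**Step 3: the parameter.** Let $\bar\theta_\tau=\mathbb E_\sigma\theta(f_{\sigma,\tau})$. Changing the signs in one cube changes $f_{\sigma,\tau}$ by at most $K\lambda\delta^J$ in $L^1$. The inequality of Efron and Stein (1981) bounds the variance of a function of independent variables by the sum of its mean squared changes. With Lemma A.1(c), it gives

$$\operatorname{Var}_\sigma\theta(f_{\sigma,\tau})\le K\delta^{-J}(\lambda\delta^J)^2=o(T^{-1}).\tag{A.4}$$

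Now let $L_0=\lceil\log^2T\rceil$ and $I=\{-L_0+1,\dots,h\}$. Starting the perturbed chain at date $-L_0$ from the stationary law of $f_0$ changes $\theta$ by $O(\rho^{L_0})$. With $X=w_0g(Y_h)$, we obtain

$$\bar\theta_\tau-\bar\theta_0=\mathbb E_0\big[X\{\Lambda_\tau(I)-\Lambda_0(I)\}\big]+O(\rho^{L_0}).$$

The set $I$ fails to be clean with probability at most $KL_0^2\delta^J$. By (A.2) and (A.3),

$$\bar\theta_\tau-\bar\theta_0=\tau\lambda^p\sum_{t=-L_0+p}^h\mathbb E_0[XG_t]+o(T^{-1/2}).$$

Since $G_t$ has mean zero given $(\mathcal G_{t-1},\varepsilon_t)$, we have $\mathbb E_0[XG_t]=\mathbb E_0[\Delta_tG_t]$. By Lemma A.2 and (2), the sum equals $\mathbb E_0[D_0G_0]+o(1)$. Hence

$$\sqrt T(\bar\theta_\tau-\bar\theta_0)\to\tau\mu\kappa.\tag{A.5}$$

**Step 4: the likelihood.** Let $\mathbb M_\tau$ be the law of the sample when $\sigma$ is drawn first and the transitions follow $f_{\sigma,\tau}$. We let $Y_0$ have the stationary law of $f_0$, which changes the law of the sample by $O(\lambda)$ in total variation. Then
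$$\frac{d\mathbb M_\tau}{d\mathbb M_0}=\frac{\Lambda_\tau(\{1,\dots,T\})}{\Lambda_0(\{1,\dots,T\})}.$$

Say that transition $t$ *uses* the cube of $Y_{t-1}$ if $t-1$ is live, and the cube of $Y_t$ if $t$ is live. Link two transitions when they use a common cube. The variable $\Phi_t$ depends only on the signs in the cubes that $t$ uses. Therefore $\Lambda_\tau$ factorizes over the components of this graph.

We first show that, with probability tending to one, every component has size at most $L=O(\log^2T)$. Given $\sigma$ and the past, each date fails to be live with probability bounded away from zero. So with probability tending to one, every maximal run of consecutive live dates has length at most $L_0$.

On this event, a component that meets at least $d$ runs contains $d$ runs joined by a tree of $d-1$ collisions. For fixed $d$, there are at most $KT^dL_0^{2d}$ ways to choose the starting dates, the tree and the colliding dates. The collision constraints form a forest on the dates involved, and the outcomes at these dates have a bounded joint density. Each choice therefore has probability at most $K\delta^{J(d-1)}$. The total probability is at most
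$$KT(T\delta^J)^{d-1}L_0^{2d}.$$
Since $bJ>1$, this tends to zero for a large fixed $d$. We may thus take $L=d(L_0+1)$.

The expected number of collisions is at most $KT^2\delta^J$. Hence only $O_P(LT^2\delta^J)$ transitions belong to components that are not clean.

Let $1+Z_t^\tau$ be the ratio of the conditional densities of $(\varepsilon_t,Y_t)$ given the past under $\mathbb M_\tau$ and $\mathbb M_0$. Under $\mathbb M_0$, the $Z_t^\tau$ are martingale differences, and $|Z_t^\tau|\le K\lambda$. Let $I_t$ be the component of $t$ in the graph on $\{1,\dots,t\}$. The factorization gives

$$1+Z_t^\tau=\frac{\Lambda_\tau(I_t)}{\Lambda_0(I_t)}\cdot\frac{\Lambda_0(I_t\setminus\{t\})}{\Lambda_\tau(I_t\setminus\{t\})}.$$

If $|I_t|\le L$, then (A.2) gives $Z_t^\tau=O((\lambda L)^p)$. If $I_t$ is also clean and $t\ge p$, then (A.3) gives

$$Z_t^\tau=\tau\lambda^pG_t+O\big((\lambda L)^{p+1}\big).$$

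Here we used that $G_t\ne0$ implies $\{t-p+1,\dots,t\}\subset I_t$. Since $\lambda^{2p}=\mu^2/T$, it follows that

$$\sum_{t=p}^T(Z_t^\tau-\tau\lambda^pG_t)^2=O_P\big(\lambda^2L^{2p+2}+T\delta^JL^{2p+1}\big)=o_P(1).\tag{A.6}$$

The first $p-1$ dates are negligible because $|Z_t^\tau|\le K\lambda$.

The law of a window under $f_{\sigma,0}$ is within $O(\lambda)$ of its law under $f_0$. By Lemma A.1(b), $T^{-1}\sum_tG_t^2\to\mathcal I$ in probability. Together with (A.6), this gives

$$\sum_t(Z_t^\tau)^2\to\tau^2\mu^2\mathcal I,\qquad\sum_t\big(Z_t^\tau-\tfrac\tau2Z_t^{2}\big)^2\to0$$

in probability, where $Z_t^{2}$ stands for $Z^\tau_t$ at $\tau=2$. Apply McLeish's theorem to both arrays and expand the logarithm. Under $\mathbb M_0$, for every $\tau$ in our finite set,

$$\log\frac{d\mathbb M_\tau}{d\mathbb M_0}=\tau\mu\,\Xi_T-\tfrac12\tau^2\mu^2\mathcal I+o_P(1),\qquad\Xi_T\rightsquigarrow N(0,\mathcal I),\tag{A.7}$$

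where $\Xi_T=(2\mu)^{-1}\sum_tZ_t^{2}$.

**Step 5: the risk.** The loss is bounded and uniformly continuous. By (A.4) and (A.5), for any prior weights $\omega_\tau$,

$$\mathcal R_T(r)\ge\mathbb E_{\mathbb M_0}\Big[\inf_{x\in\mathbb R}\sum_\tau\omega_\tau\frac{d\mathbb M_\tau}{d\mathbb M_0}\,\ell(x-\tau\mu\kappa)\Big]-o(1).$$

The integrand is a continuous function of the likelihood ratios and is bounded below, after we normalize $\ell(0)=0$. By (A.7) and Fatou's lemma, the lower limit is at least the Bayes risk for estimating $\kappa u$ from one draw of $N(u,1/\mathcal I)$, when $u=\tau\mu$ has prior $\omega$.

Choose the priors as discretizations of $N(0,A)$, and let $\mu\to0$ and $q\mu\to\infty$. The Bayes risks converge to the Bayes risk under $N(0,A)$, because $\ell$ is bounded and uniformly continuous and the normal family is continuous in total variation. Under that prior the posterior is normal, and a symmetric loss of our form is minimized at its mean. The limit is therefore
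$$\mathbb E\,\ell\big(\kappa(\mathcal I+1/A)^{-1/2}\xi\big).$$
Letting $A\to\infty$, and then $\kappa^2/\mathcal I\to V_p(f_0)$, completes the proof. ∎

### Proof of Theorem 2(b)

The hypothesis implies that $p^*=1$ or $p^*s<J/2$, so part (a) applies with $p=p^*$. It also implies $(p^*+1)s>J/2$. By Theorem 1, the upper limit of the maximal risk of $\widehat\theta_{p^*}$ is at most the supremum of $\mathbb E\,\ell(V_{p^*}(f)^{1/2}\xi)$ over the neighborhood. This supremum tends to the stated value as $r\downarrow0$, by continuity of $V_{p^*}$. ∎

### Proof of Proposition 1

Part (a) follows from (2). The same identity gives
$$V_{p+1}-V_p=\mathbb E\big(D_t^{(p+1)}-D_t^{(p)}\big)^2.$$

For (b), note that $D_t^{(p+1)}-D_t^{(p)}$ is the sum of $w_{t-p}U_t[g_{h-p}]$ and a function that does not involve $\varepsilon_{t-p}$. The law of $W_t^{(p+1)}$ is equivalent to Lebesgue measure. Suppose that the difference vanishes almost surely. Integrating over $\varepsilon_{t-p}$ shows that the second summand vanishes, and hence so does the first. The two factors of the first summand depend on disjoint sets of variables, and $w$ is not zero. Therefore $U_t[g_{h-p}]=0$, which means that $g_{h-p}$ is constant.

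For (c), Lemma A.1(a) and $\int w\,de=0$ show that $r_i$, $U_t[g_j]$ and $M$ are of orders $\rho^i$, $\rho^j$ and $\rho^h$ respectively, with constants that do not depend on $h$. Hence $|D_t^{(p)}|\le K(h+1)\rho^{h-p}$ for $h\ge p$. On the other hand, for $h\ge1$ the lower bounds on $f$ and $\pi$ give

$$V_{LP}\ge V_{h+1}-V_h=\mathbb E\big[\{w_{t-h}-r_0(Y_{t-h})\}^2U_t[g]^2\big]\ge C^{-3}\iint w^2\cdot\int\Big(g-\int g\Big)^2.$$

The right side is positive and does not depend on $h$. ∎

### Proof of Corollary 1

By Theorem 1, the limiting local risk of the adjusted LP is $\mathbb E\,\ell(V_{LP}(f_0)^{1/2}\xi)$. If $h=0$ or $(h+1)s<J/2$, Theorem 2(a) with $p=h+1$ shows that this risk is minimal. If $h\ge1$ and $(h+1)s>J/2$, Theorem 1 applies with $p=h$, and $V_h<V_{LP}$ by Proposition 1(b). The map $x\mapsto\mathbb E\,\ell(x\xi)$ is strictly increasing on $[0,\infty)$, so $\widehat\theta_h$ has strictly smaller risk. This proves (a).

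Part (b) follows from Theorem 1. For (c), apply Theorem 2(a) to the midpoint of the interval, using continuous losses that increase to $1\{|\cdot|>x\}$. This gives $\Pr\{V_{p^*}(f_0)^{1/2}|\xi|>x\}\le\alpha_0$, which is the claim. ∎
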